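\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{repeatcycles}{Theorem \ref{theorem:cycles}}

\title{Cliques meeting all longest paths in chordal graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvey and Payne proved that in a connected chordal graph $G$ with clique number $\omega(G)$, some clique of order at most $4\ceil{\omega(G)/5}$ meets every longest path. We give a short proof that starts from the definition of a chordal graph and yields the stronger bound $\ceil{3\omega(G)/4}$. The same method shows that if $G$ is $2$-connected, then some clique of order at most $\floor{\omega(G)/2}+1$ meets every longest cycle.
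\end{abstract}

\section{Introduction}

A \emph{detour} of a graph is a path of maximum length. Two detours of a connected graph always meet, since otherwise a shortest path between them, extended by the longer part of each, would be longer than both. Gallai~\cite{Gallai} asked in 1966 whether there must be one vertex lying on all of them.

Walther~\cite{Walther} showed that the answer is no in general. It is yes for several classes, among them split graphs~\cite{KP}, interval graphs~\cite{BGLS} and $2$-trees~\cite{RFMW}. The graphs in these three classes are \emph{chordal}, meaning that they have no induced cycle of length at least four. As far as we know, the question for chordal graphs as a whole is still open.

A weaker aim is to find a small \emph{transversal}, that is, a set of vertices meeting every detour~\cite{RS}. In a connected graph on $n$ vertices, $\sqrt{8n}$ vertices always suffice~\cite{NSTW} and $\Omega(\log n)$ may be needed~\cite{WZ}. For connected chordal graphs, Long, Milans and Wigal~\cite{LMW} proved an upper bound of $O(\log^2 n)$. In terms of the clique number $\omega(G)$, Cerioli et al.~\cite{CFGGL} proved the bound $\max\{1,\omega(G)-2\}$, and Harvey and Payne~\cite{HP} found a transversal that is a clique of order at most $4\ceil{\omega(G)/5}$. Our purpose is to give a simple proof of this last result, in the following form.

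\begin{theorem}
\label{theorem:chordal}
Every connected chordal graph $G$ has a clique of order at most $\ceil{3\omega(G)/4}$ that meets every detour.
\end{theorem}

This contains the theorem of Harvey and Payne, because $4\ceil{\omega/5}$ is an integer greater than $3\omega/4$.

The proof in~\cite{HP} uses a tree decomposition to find a clique of one of three types. It then classifies the detours by how they meet this clique and the components around it, selects up to four of them by an algorithm, and checks the outcome case by case. We find instead a single clique $S$ that splits the graph into two sides, such that every detour avoiding two particular vertices of $S$ visits both sides. Among any four such detours, two have the same number of ends on the first side, and these two must meet in $S$. So one of four quarters of $S$ can be discarded.

Two ingredients come from earlier work, and both are proved here in full. The exchange argument of Lemma~\ref{lemma:exchange} is that of Harvey and Payne~\cite[Lemma~2]{HP}, with precursors in~\cite{CFGGL}. Lemma~\ref{lemma:tail} adapts an idea of Long, Milans and Wigal~\cite[Sections~3 and~4]{LMW}, who use a longest path with prescribed attachments to decide which branch of a tree representation to enter next. Applying this idea before the exchange is what removes the case analysis.

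The method applies equally to longest cycles.

\begin{theorem}
\label{theorem:cycles}
Every $2$-connected chordal graph $G$ has a clique of order at most $\floor{\omega(G)/2}+1$ that meets every longest cycle.
\end{theorem}

This implies the bound $2\ceil{\omega(G)/3}$ of~\cite{HP}, and for $\omega(G)\geq 9$ it improves the bound $\max\{1,\omega(G)-3\}$ of Guti\'errez~\cite{Gutierrez}.

Finally, the pigeonhole step in the proof of Theorem~\ref{theorem:chordal} can be replaced by Lov\'asz's theorem on Kneser graphs~\cite{Lovasz}. This gives the coefficient $1/2$ for paths too. The first two theorems do not depend on this refinement.

\begin{theorem}
\label{theorem:half}
Every connected chordal graph $G$ has a clique of order at most $\floor{\omega(G)/2}+2$ that meets every detour.
\end{theorem}

\section{Preliminaries}

Graphs are finite and simple, and $|H|$ is the number of vertices of $H$. We treat cliques and components as vertex sets. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ that have a neighbour in $C$.

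A \emph{lobe} of $G$ is a component $C$ of $G-X$ for some clique $X$. Since $N(C)\subseteq X$, the neighbourhood of a lobe is a clique. We use chordality only through the following folklore fact (see for example~\cite[Section~2]{PRS}).

\begin{proposition}
\label{prop:full}
Every lobe $C$ of a chordal graph $G$ contains a vertex adjacent to all of $N(C)$.
\end{proposition}
\begin{proof}
Choose $v\in C$ with as many neighbours in $N(C)$ as possible, and suppose that $v$ is not adjacent to some $s\in N(C)$. Take a shortest path $v,\dots,w,s$ in $G[C\cup\{s\}]$. Any neighbour $u\in N(C)$ of $v$ is adjacent to both ends of this induced path. Hence $u$ is adjacent to all of its vertices, as otherwise $u$ would lie on an induced cycle of length at least four. So $w$ is adjacent to every such $u$ and also to $s$, contrary to the choice of $v$.
\end{proof}

A \emph{clique separation} $(A,S,B)$ is a partition of $V(G)$ in which $S$ is a clique and no edge joins $A$ to $B$. A path or cycle \emph{crosses} the separation if it meets both $A$ and $B$, in which case it also meets $S$.

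\begin{lemma}
\label{lemma:exchange}
If detours $P$ and $Q$ cross a clique separation $(A,S,B)$ and have the same number of ends in $A$, then they share a vertex of $S$.
\end{lemma}
\begin{proof}
Suppose not, and let $\ell=|P|=|Q|$. Then $P-B$ and $Q-A$ are disjoint. Each of their components is a path with an end in $S$, because $P$ meets $B$ and $Q$ meets $A$. Any end of a component that is not in $S$ is an end of $P$ in $A$ or an end of $Q$ in $B$, and by hypothesis there are at most two of these in total. So we can join all the components into one path using edges of the clique $S$, placing any with an end outside $S$ first or last. Together with the symmetric argument, this gives
\[
|P-B|+|Q-A|\leq \ell \qquad\text{and}\qquad |Q-B|+|P-A|\leq \ell .
\]
But the two left-hand sides sum to $2\ell+|V(P)\cap S|+|V(Q)\cap S|>2\ell$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:chordal}}

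Let $G$ be a connected chordal graph and write $\omega=\omega(G)$. If $G$ is complete then any one vertex is a transversal, so we assume throughout this section that it is not. Call a lobe $C$ \emph{heavy} if $C\cup\{x\}$ is a transversal for some $x\in N(C)$, and call such a vertex $x$ an \emph{anchor} of $C$. We first find heavy lobes, and then show that a smallest one gives the separation we want.

\begin{lemma}
\label{lemma:tail}
For every non-empty clique $X$, some component of $G-X$ is heavy.
\end{lemma}
\begin{proof}
If some detour avoids $X$, then the component of $G-X$ containing it is heavy, with any of its neighbours as an anchor, since detours pairwise meet. So assume that every detour meets $X$.

A \emph{tail} is a path that starts in $X$ and has no other vertex in $X$. Let $R$ be a longest tail and let $x$ be its first vertex. As $G$ is connected and $X\neq V(G)$, we have $|R|\geq2$. Thus $R-x$ lies in a component $C$ of $G-X$, and $x\in N(C)$. It suffices to show that every detour $P$ meets $R$.

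Let $y$ be the last vertex of $P$ in $X$. From $y$ onwards $P$ is a tail, so fewer than $|R|$ vertices follow $y$. If $P$ avoided $R$, we could delete these vertices and continue from $y$ along the edge $yx$ and all of $R$, obtaining a longer path.
\end{proof}

\begin{lemma}
\label{lemma:separation}
There is a clique separation $(A,S,B)$ with $|S|\leq\omega-1$, and there are vertices $x,x'\in S$, possibly equal, such that every detour avoiding $x$ and $x'$ crosses $(A,S,B)$.
\end{lemma}
\begin{proof}
Heavy lobes exist by Lemma~\ref{lemma:tail}. Let $A$ be a smallest one, with anchor $x$, and put $S=N(A)$ and $B=V(G)-(A\cup S)$. By Proposition~\ref{prop:full} there is a vertex $v\in A$ such that $X=S\cup\{v\}$ is a clique. In particular $|S|\leq\omega-1$.

By Lemma~\ref{lemma:tail}, $G-X$ has a heavy component $C$, with anchor $x'\in X$. Being connected, $C$ lies in $A-\{v\}$ or in $B$, and the minimality of $A$ forces $C\subseteq B$. Hence $v$ has no neighbour in $C$, and so $x'\in S$. A detour avoiding $x$ and $x'$ meets both $A$ and $C$, and therefore crosses $(A,S,B)$.
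\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:chordal}]
Take $(A,S,B)$, $x$ and $x'$ from Lemma~\ref{lemma:separation}. Split $S-\{x,x'\}$ into four sets $S_1,\dots,S_4$, possibly empty, whose sizes differ by at most one. Then $4|S_i|+3\geq|S|-2$, so
\[
|S-S_i|\leq\frac{3|S|+5}{4}\leq\frac{3\omega+2}{4}<\frac{3\omega}{4}+1 .
\]
Thus each $S-S_i$ is a clique of order at most $\ceil{3\omega/4}$.

Suppose that none of these four cliques is a transversal, and for each $i$ choose a detour $P_i$ avoiding $S-S_i$. Each $P_i$ avoids $x$ and $x'$, so it crosses $(A,S,B)$. A path has $0$, $1$ or $2$ ends in $A$, so there are $i\neq j$ such that $P_i$ and $P_j$ have the same number. By Lemma~\ref{lemma:exchange} they share a vertex of $S$. This vertex lies in $S_i\cap S_j=\emptyset$, a contradiction.
\end{proof}

For Theorem~\ref{theorem:half} we need the following case of Lov\'asz's theorem~\cite{Lovasz}: if $k\geq1$ and the $k$-subsets of a set of at least $2k+2$ elements are coloured with three colours, then two disjoint $k$-subsets have the same colour. The way we apply it is in the spirit of Dol'nikov~\cite{Dolnikov}.

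\begin{proof}[Proof of Theorem~\ref{theorem:half}]
Take $(A,S,B)$, $x$ and $x'$ as before and put $k=\floor{|S|/2}-2$. Then $|S|-k=\ceil{|S|/2}+2\leq\floor{\omega/2}+2$. Since $S$ is a transversal, we may assume that $k\geq1$. If the theorem fails, then for each $k$-subset $K$ of $S-\{x,x'\}$ there is a detour $P_K$ avoiding $S-K$, and $P_K$ crosses $(A,S,B)$. Colour $K$ by the number of ends of $P_K$ in $A$. As $|S-\{x,x'\}|\geq2k+2$, two disjoint sets $K$ and $K'$ have the same colour. Then $P_K$ and $P_{K'}$ contradict Lemma~\ref{lemma:exchange}.
\end{proof}

\section{Longest cycles in chordal graphs}

We now carry the argument over to cycles, where two parts of $S$ will do in place of four.

\begin{repeatcycles}
Every $2$-connected chordal graph $G$ has a clique of order at most $\floor{\omega(G)/2}+1$ that meets every longest cycle.
\end{repeatcycles}

Again we may assume that $G$ is not complete. In this section the words \emph{transversal} and \emph{heavy} refer to longest cycles. We use the standard fact that any two longest cycles of a $2$-connected graph meet (see~\cite[Lemma~3.1]{LMW}). The next two claims replace Lemmas~\ref{lemma:exchange} and~\ref{lemma:tail}.

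\begin{claim}
\label{claim:exchange}
Longest cycles $P$ and $Q$ that cross a clique separation $(A,S,B)$ share a vertex of $S$.
\end{claim}
\begin{proof}
Otherwise the components of $P-B$ and $Q-A$ are disjoint paths with all their ends in $S$, and edges of $S$ join them into one cycle. The same holds for $Q-B$ and $P-A$. The orders of the two new cycles sum to $|P|+|Q|+|V(P)\cap S|+|V(Q)\cap S|$, so one of them is longer than $P$.
\end{proof}

\begin{claim}
\label{claim:ear}
For every non-empty clique $X$, some component of $G-X$ is heavy.
\end{claim}
\begin{proof}
If some longest cycle has at most one vertex in $X$, then it lies in $C\cup\{x\}$ for some component $C$ of $G-X$ and some $x\in N(C)$, and so $C$ is heavy. Assume therefore that every longest cycle has at least two vertices in $X$. These vertices divide the cycle into \emph{ears}, that is, paths with two distinct ends in $X$ and no other vertex in $X$.

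Let $R$ be a longest ear in $G$, running from $z$ to $x$. Since $G$ is $2$-connected and $|X|\geq2$, every vertex outside $X$ lies on an ear. So the interior of $R$ is non-empty. It lies in a component $C$ of $G-X$, and $x\in N(C)$. Suppose that a longest cycle $P$ avoids $C\cup\{x\}$. If $P$ contains $z$, take an ear of $P$ from $z$ to some vertex $y$, and replace it by $R$ followed by the edge $xy$. Otherwise take any ear of $P$, from $y'$ to $y$ say, and replace it by the edge $y'z$, the path $R$ and the edge $xy$. Either way we obtain a longer cycle. Hence $C$ is heavy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cycles}]
With Claim~\ref{claim:ear} in place of Lemma~\ref{lemma:tail}, the proof of Lemma~\ref{lemma:separation} applies word for word to longest cycles. Take the resulting $(A,S,B)$, $x$ and $x'$, and split $S-\{x,x'\}$ into sets $S_1$ and $S_2$, each of size at least $\floor{|S|/2}-1$. A longest cycle avoiding $S-S_1$ and a longest cycle avoiding $S-S_2$ would both cross $(A,S,B)$ without sharing a vertex of $S$, contrary to Claim~\ref{claim:exchange}. So one of the two cliques $S-S_i$ is a transversal, and its order is at most $\ceil{|S|/2}+1\leq\floor{\omega(G)/2}+1$.
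\end{proof}

\end{document}
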